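\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\VA}{\mathcal A_{\Omega_p}}
\newcommand{\VAe}{\mathcal A_{\Omega_p,e}}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Volume preserving moduli and quasihomogeneity]
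{Volume preserving $\cA$-moduli, the discriminant Milnor number and quasihomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $\cA$-finite holomorphic map-germ $f$ from $\bC^n$ to $\bC^p$, $n\ge p\ge2$, in the nice dimensions, we determine the number of moduli that appear when the target diffeomorphisms have to preserve a volume form. It is the difference between the discriminant Milnor number and the $\cA_e$-codimension of $f$, and it is zero if and only if $f$ is quasihomogeneous. This proves the converse of the equality statement in the theorem of Damon and Mond. The number of such moduli is finite in all nice dimensions, whereas outside them it can be infinite even for a stable germ.
\end{abstract}

\section*{Introduction}

Let $f:(\bC^n,0)\to(\bC^p,0)$ be a holomorphic map-germ, and let $\VA$ be the group of those $\cA$-equivalences whose target component preserves a volume form $\Omega_p$. Domitrz and Rieger \cite{DR} showed that the $\VA$-moduli inside the $\cA$-orbit of $f$ are counted by
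\[
\cM(\VA,f):=\frac{L\cA\cdot f}{L\VA\cdot f}\cong\frac{\cO_p}{\Div(L\cA_f^p)},
\]
where $L\cA_f^p$ consists of the target components of the infinitesimal symmetries of $f$. Their main vanishing theorem says that this space is zero, and that the two orbits coincide, when $f$ is \emph{weakly quasihomogeneous} (w.q.h.). This means that $f$ is weighted homogeneous for integer weights, with non-negative degrees of positive sum. We reserve \emph{quasihomogeneous} (q.h.) for positive weights and degrees, and understand both notions up to $\cA$-equivalence.

Three questions were left open in \cite{DR}. What is the dimension of the moduli space? Is the sufficient condition for its vanishing also necessary? Is the dimension finite whenever $f$ is $\cA$-finite?

Our answers are as follows. Assume $p\ge2$, and call $f$ \emph{admissible} if it is $\cA$-finite and either $(n,p)$ are nice dimensions in the sense of Mather, or $n=p$ and $f$ has corank at most one. Write $\mu_\Delta(f)$ for the discriminant Milnor number ($n\ge p$) or the image Milnor number ($p=n+1$).

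(1) For every admissible $f$ with $n\ge p$ we have
\[
\cod(\VAe,f)=\mu_\Delta(f),\qquad
\dim\cM(\VA,f)=\mu_\Delta(f)-\cod(\cA_e,f)
\]
(Theorem \ref{thm-dim}). In \cite{DR} the first formula was predicted for semiquasihomogeneous germs, as a consequence of a conjecture. No homogeneity assumption is needed here.

(2) For the same germs we have
\[
\cM(\VA,f)=0\iff\cod(\cA_e,f)=\mu_\Delta(f)\iff f\text{ is q.h.}
\]
(Theorem \ref{thm-qh}). So the sufficient condition of \cite{DR} is necessary, and K.~Saito's characterization of quasihomogeneity by $\mu=\tau$ extends to maps.

(3) The moduli space is finite dimensional for every admissible $f$, whatever $n$ and $p$ are (Theorem \ref{thm-fin}). It is infinite dimensional for a certain stable germ from $\bC^{16}$ to $\bC^{15}$ (Example \ref{ex-stable}).

For $p=n+1$ we obtain only the inequality $\cod(\VAe,f)\ge\mu_\Delta(f)$. Equality would imply Mond's conjecture. We do not prove (2) for $n<p$.

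The paper is arranged as follows.

\S1. \emph{Earlier related results}: what was known for functions and for maps, and the origin of the methods used below.

\S2. \emph{Liftable vector fields and a finiteness result}: we collect the facts needed about stable maps and prove finiteness.

\S3. \emph{The dimension of $\cM(\VA,f)$}: the normal space for $\VAe$ is the special fibre of a module of relative de Rham cohomology, which is free for $n\ge p$.

\S4. \emph{The vanishing of $\cM(\VA,f)$ and quasihomogeneity}: vanishing gives weights of arbitrary signs, and stability away from the origin allows us to make them positive.

\S5. \emph{Examples: a simple series and a stable map with infinitely many moduli}.

\section{Earlier related results}

\subsection{Functions and complete intersections}
For an isolated hypersurface singularity, Varchenko \cite{Va} found that volume forms have $\mu-\tau$ moduli under the diffeomorphisms preserving the hypersurface. By Saito \cite{Sa}, this number vanishes exactly in the q.h. case. For isolated complete intersection singularities (ICIS) of positive dimension, Greuel \cite{Gr2} proved that q.h. implies $\mu=\tau$, and Vosegaard \cite{Vo} proved the converse.

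\subsection{Maps}
The formula in (1) has a counterpart for parametrized plane curves, due to Ishikawa and Janeczko \cite{IJ}. In \cite{DR} the necessity of weak quasihomogeneity was checked on the known lists of $\cA$-simple germs. Finiteness was obtained there for $p\ge2n$, for $p=2$, and formally for semiquasihomogeneous germs.

Damon and Mond \cite{DM} proved $\cod(\cA_e,f)\le\mu_\Delta(f)$ for $n\ge p$ in the nice dimensions, with equality for q.h. germs. The converse of the last statement is listed as unknown by Breva Ribes and Oset Sinha \cite{BO}. They characterize quasihomogeneity by liftable vector fields for certain equidimensional germs of corank one. For $p=n+1$ the analogue of the Damon--Mond theorem is Mond's conjecture; see \cite{FNP,Rim}.

The closest predecessor of \S3 is Mond's de Rham theory of almost free divisors \cite{Mo2}, modelled on Greuel's work \cite{Gr1}. The complex of forms and the depth estimate that we use come from there. Our additional step is to replace the last term of the complex by the deformation module of the map, and to prove that the resulting cohomology has no torsion. The splitting in Proposition \ref{prop-exact} is an idea of Bloom and Herrera \cite{BH}. Theorem \ref{thm-fin} applies the holonomicity argument of Etingof and Schedler \cite{ES}. The use of extreme weights in Lemma \ref{lem-weights} follows Saito \cite{Sa} and Scheja and Wiebe \cite{SW}.

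\section{Liftable vector fields and a finiteness result}

Let $f$ be $\cA$-finite, with target $V=\bC^p$. Regard $\cT_f=\theta_f/tf(\theta_n)$ as a coherent sheaf on $V$, and let $\rho:\theta_p\to\cT_f$ be the natural map. Its kernel is the module $\Lift(f)$ of liftable fields, and its cokernel has dimension $\cod(\cA_e,f)$. By definition
\[
\cod(\VAe,f)=\dim\cT_f/\rho(\ker\Div).
\]
The \emph{discriminant} $\Delta(f)$ is the set of critical values, which for $n<p$ is the image. For a module $L$ of vector fields, $L(y)$ is the space of their values at $y$.

We use the following standard facts; see \cite{Ma,Lo,DM,MN}.

(F1) Unfoldings of a stable multigerm are trivial. The target points at which a stable map has a given type form a manifold, called a stratum. Its tangent space is the space of values of the liftable fields, and its codimension is the sum of the Tjurina numbers ($\cK_e$-codimensions) of the branches. For $n\ge p-1$ the liftable fields are exactly the fields tangent to the discriminant. For $n\ge p$ they form a free module, and the determinant of a basis is a reduced equation of the discriminant.

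(F2) In each pair of nice dimensions there are finitely many stable multigerms, and all are q.h. The same holds for equidimensional multigerms of corank one. If $(n,p)$ is nice, so is $(n-k,p-k)$ for $0\le k<\min(n,p)$. The pair $(n,n)$ is nice if and only if $n\le8$, and in Mather's list for these dimensions a germ of multiplicity $m$ has Tjurina number at least $m-1$.

(F3) An $\cA$-finite germ is stable away from the origin. It has a stable unfolding $F=(f_q,q)$, with target $W=V\times Q$ and $Q=\bC^r$. Put $L=\Lift(F)$. Then $\cT_F=\theta_W/L$ restricts to $\cT_{f_q}$ on $V\times\{q\}$. Consequently the cokernel of
\begin{equation}\label{Phi}
\Phi:L\to\cO_W^r,\qquad\xi\mapsto(\xi q_1,\dots,\xi q_r),
\end{equation}
restricts to the $\cA_e$-normal space of $f_q$. In particular $f_q$ is stable at $y$ if and only if $\Phi$ is onto at $(y,q)$.

(F4) If $f$ is admissible, $f_q$ is stable for all small $q$ outside a proper analytic subset. If also $n\ge p-1$, the discriminant of such an $f_q$ in a Milnor ball has the homotopy type of a wedge of $\mu_\Delta(f)$ spheres of dimension $p-1$ \cite{DM,Mo1}.

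\smallskip
Let $f$ be admissible. If $f$ is unstable, liftable fields and their lifts vanish at $0$, since otherwise their flows would produce a curve of unstable points. Hence $L\cA_f^p=\Lift(f)$. If $f$ is stable it is q.h., and $\Div(L\cA_f^p)=\cO_p$ by \cite[Proposition 3.8]{DR}. As $\Div:\theta_p\to\cO_p$ is onto, in both cases
\begin{equation}\label{diff}
\begin{gathered}
\cM(\VA,f)\cong\cO_p/\Div\Lift(f),\\
\cod(\VAe,f)=\cod(\cA_e,f)+\dim\cM(\VA,f).
\end{gathered}
\end{equation}

\begin{thm}\label{thm-fin}
If $f$ is admissible, then $\dim\cM(\VA,f)<\infty$.
\end{thm}

\begin{proof}
Let $\cD$ be the sheaf of differential operators on $V$, and put $\cN=\cD/\cD\Lift(f)$. Covectors in the characteristic variety of $\cN$ annihilate the liftable fields. By (F1) and (F2), that variety lies in the union of $T_0^*V$ and the conormal bundles of finitely many strata. So $\cN$ is holonomic, and its de Rham cohomology has finite dimensional stalks by Kashiwara's constructibility theorem \cite{Ka}.

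The top cohomology is the quotient of the $p$-forms by their Lie derivatives along liftable fields. The Lie derivative of $h\Omega_p$ along $\xi$ is $\Div(h\xi)\Omega_p$, and $\Lift(f)$ is an $\cO_p$-module. Hence the stalk at $0$ of this quotient is $\cO_p/\Div\Lift(f)$.
\end{proof}

\section{The dimension of $\cM(\VA,f)$}

Let $\Lambda^\bullet$ be the holomorphic de Rham complex of $V$. For a reduced function $g$ consider the subcomplex
\[
\Lambda^k(g)=\{\omega\in\Lambda^k:dg\wedge\omega\in g\Lambda^{k+1}\},
\]
which depends only on $\Delta=g^{-1}(0)$. It is $g$ times the complex of logarithmic forms. We have $\Lambda^0(g)=g\cO$ and $\Lambda^p(g)=\Lambda^p$. Contraction with $\Omega_p$ identifies $\Lambda^{p-1}(g)$ with the fields tangent to $\Delta$. For a family of functions we use the same notation with relative forms.

\begin{lem}\label{lem-poincare}
If $\Delta$ is q.h. at a point $y\in\Delta$, then $\Lambda^\bullet(g)$ is exact at $y$. The same holds for relative forms in a trivial family.
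\end{lem}

\begin{proof}
Take $g$ weighted homogeneous, with Euler field $E$ and scaling maps $s_\lambda$. The identity $dg\wedge(E\rfloor\omega)=(Eg)\omega-E\rfloor(dg\wedge\omega)$ shows that the homotopy operator $\omega\mapsto\int_0^1s_\lambda^*(E\rfloor\omega)\,d\lambda/\lambda$ preserves $\Lambda^\bullet(g)$. Moreover $s_0^*$ is zero on this complex.
\end{proof}

\begin{prop}\label{prop-exact}
Suppose that $\Delta$ is q.h. at each point of $\Delta\setminus\{0\}$, and that $\depth\Lambda^k(g)_0\ge p-k$ for $k\le p-2$. Then $H^k(\Lambda^\bullet(g)_0)=0$ for $k<p$.
\end{prop}

\begin{proof}
Let $j$ be the inclusion of $V\setminus\Delta$ in $V$. By Lemma \ref{lem-poincare}, the natural map $j_!\bC\to\Lambda^\bullet(g)$ is a quasi-isomorphism off $0$. We show that it has a left inverse in the derived category.

Let $\sigma:\tilde V\to V$ be a proper modification, isomorphic over $V\setminus\Delta$, such that $\tilde V$ is smooth and $\sigma^{-1}(\Delta)$ has normal crossings. Let $\tilde g$ stand for reduced local equations of this divisor. Near a smooth point of it we can write $g\circ\sigma=x^m$ with $x$ a coordinate. Pulling back $dg\wedge\omega=g\eta$ gives $m\,dx\wedge\sigma^*\omega=x\,\sigma^*\eta$. Divisibility by $\tilde g$ can be tested at smooth points, so $\sigma^*$ maps $\Lambda^\bullet(g)$ into $\Lambda^\bullet(\tilde g)$.

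By Lemma \ref{lem-poincare}, $\Lambda^\bullet(\tilde g)$ resolves the extension by zero of the constant sheaf on $\sigma^{-1}(V\setminus\Delta)$. Since $\sigma$ is proper we obtain
\[
j_!\bC\to\Lambda^\bullet(g)\to R\sigma_*\Lambda^\bullet(\tilde g)\simeq j_!\bC.
\]
The composite is the identity, because it is so off $\Delta$.

Thus $\Lambda^\bullet(g)\simeq j_!\bC\oplus\mathcal P$, where the cohomology of $\mathcal P$ is supported at $0$. Therefore $H^k(\Lambda^\bullet(g)_0)=H^k(\mathcal P_0)$ is a direct summand of the local hypercohomology $\mathbb H^k_{\{0\}}(\Lambda^\bullet(g))$. The depth bound holds trivially for $k=p-1$ and $k=p$ as well. So $H^l_{\{0\}}(\Lambda^i(g))=0$ whenever $i+l<p$, and the hypercohomology vanishes in degrees below $p$.
\end{proof}

Now let $f$ be admissible and unstable, with $n\ge p-1$, and let $F$ be as in (F3). Take for $V$ a small ball. Let $S$ be a small disc, with coordinate $t$, in a generic line through $0\in Q$. Put $X=V\times S$, with projection $\pi:X\to S$. Let $G$ be the restriction to $X$ of a reduced equation of $\Delta(F)$, and put $g=G|_{t=0}$.

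By (F4), at every point of $X\setminus\{0\}$ the map $F$ is a trivial unfolding of a stable q.h. multigerm. In particular $g$ is reduced off $0$, hence reduced, and $\Delta(f)$ is q.h. off $0$.

\begin{lem}[compare \cite{Mo2}]\label{lem-depth}
For $n\ge p$ and $k\le p-2$, restriction to $t=0$ maps $\Lambda^k(G)$ onto $\Lambda^k(g)$, and $\depth\Lambda^k(g)_0\ge p-k$.
\end{lem}

\begin{proof}
Let $\cE$ be the restriction to $X$ of the dual of the free module $L$. Let $\cN$ be the cokernel of the transpose $\cO_X^r\to\cE$ of $\Phi$, which is split injective off $0$. The Koszul complex
\[
0\to\operatorname{Sym}^k\cO_X^r\to\operatorname{Sym}^{k-1}\cO_X^r\otimes\cE\to\cdots\to\textstyle\bigwedge^k\cE\to\bigwedge^k\cN\to0
\]
is therefore exact off $0$. As $k\le\dim X=p+1$, it is exact by the acyclicity lemma of Peskine and Szpiro. Hence $\depth\bigwedge^k\cN\ge p+1-k\ge3$ at $0$.

Off $0$, local triviality identifies $\cN$ with the locally free sheaf of relative logarithmic $1$-forms. Its $k$th exterior power is the sheaf $G^{-1}\Lambda^k(G)$ of relative logarithmic $k$-forms. Now $\Lambda^k(G)$ is the kernel of
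\[
dG\wedge{}:\Lambda^k_{X/S}\to\Lambda^{k+1}_{X/S}/G\Lambda^{k+1}_{X/S},
\]
so it has depth at least $2$. The isomorphism $\bigwedge^k\cN\cong\Lambda^k(G)$ thus extends over $0$.

The target of $dG\wedge{}$ has no $t$-torsion, so $\Lambda^k(G)/t\Lambda^k(G)$ embeds in $\Lambda^k(g)$. The two sheaves agree off $0$. The first has depth at least $p-k\ge2$ and the second is torsion free, so they are equal.
\end{proof}

We need the following form of the coherence theorem \cite[Theorem 1]{vS}. Let a finite complex of coherent sheaves on $X$ have $\cO_S$-linear differentials. Suppose that near $\partial V\times S$ its cohomology sheaves are constant along the trajectories of a smooth vector field, tangent to the fibres of $\pi$ and transverse to the boundary. Then its hyperdirect images under $\pi$ are coherent.

\begin{thm}\label{thm-dim}
Let $f$ be admissible. If $n\ge p$, then
\[
\cod(\VAe,f)=\mu_\Delta(f)\quad\text{and}\quad
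\dim\cM(\VA,f)=\mu_\Delta(f)-\cod(\cA_e,f).
\]
If $p=n+1$, then $\cod(\VAe,f)\ge\mu_\Delta(f)$.
\end{thm}

\begin{proof}
For stable $f$ all the terms vanish, so assume that $f$ is unstable. Put $\cT=\cT_F|_X$. For $n\ge p$ this is the cokernel of a square matrix with determinant $G$, so it has depth $p$ and no $t$-torsion. For $p=n+1$ it has projective dimension at most one over the source ring $\cO_{n+1}$, so its depth is at least $n$. In both cases $\cT$ has no non-zero section supported at $0$.

Identify relative vector fields with $\Lambda^{p-1}_{X/S}$ by means of $\Omega_p$. We obtain a map $\rho:\Lambda^{p-1}_{X/S}\to\cT$. Off $0$ it is onto with kernel $\Lambda^{p-1}(G)$, by (F1). Hence it kills $\Lambda^{p-1}(G)$ at $0$ too, and we have a complex
\[
\cC^\bullet:\quad
\frac{\Lambda^0_{X/S}}{\Lambda^0(G)}\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }
\frac{\Lambda^{p-2}_{X/S}}{\Lambda^{p-2}(G)}\xrightarrow{\ \rho d\ }\cT.
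\]
Let $H$ be the $(p-1)$th cohomology of its stalk at $0$. Exact $(p-1)$-forms correspond to divergence free fields, and $\cT/t\cT=\cT_f$. Therefore
\begin{equation}\label{fibre}
\dim H/tH=\cod(\VAe,f).
\end{equation}

We claim that $H$ is a finitely generated $\bC\{t\}$-module of rank $\mu_\Delta(f)$. Let $\cF$ be the restriction of $\pi^{-1}\cO_S$ to $G^{-1}(0)$, extended by zero. By Lemma \ref{lem-poincare}, $\cF\to\cC^\bullet$ is a quasi-isomorphism off $0$.

The sphere $\partial V$ is transverse to the finitely many strata of $f$. By local triviality, near each of its points there is a relative vector field tangent to $G^{-1}(0)$ and transverse to the sphere. A partition of unity gives a smooth outward field whose flow preserves $G^{-1}(0)$. So the coherence theorem applies to $\cC^\bullet$.

The same flow allows us to compute $R\pi_*\cF$ with the closed ball, and proper base change gives
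\[
(R^i\pi_*\cF)_t=H^i(\Delta(f_t),\bC)\otimes\cO_{S,t}.
\]
Thus $R^{p-1}\pi_*\cC^\bullet$ has rank $\mu_\Delta(f)$ for $t\ne0$. Since $\Delta(f)$ is contractible, the map $(R\pi_*\cF)_0\to\cF_0$ is a quasi-isomorphism. The analogous map for the cone of $\cF\to\cC^\bullet$ is one as well, because the cohomology of the cone is supported at $0$. Hence $(R^{p-1}\pi_*\cC^\bullet)_0=H$, which proves the claim. With \eqref{fibre} we get $\cod(\VAe,f)\ge\mu_\Delta(f)$.

It remains to show that $H$ has no $t$-torsion when $n\ge p$. Suppose that $tv=\rho(d\alpha)$ with $v\in\cT_0$, and let $\alpha_0$ be the restriction of $\alpha$ to $t=0$. Then $d\alpha_0$ corresponds to a liftable field of $f$, so it is a closed element of $\Lambda^{p-1}(g)$. By Lemma \ref{lem-depth} and Proposition \ref{prop-exact}, we have $d\alpha_0=d\beta_0$, where $\beta_0$ is the restriction of some $\beta\in\Lambda^{p-2}(G)$.

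Regard the closed form $\gamma=\alpha_0-\beta_0$ as a relative form independent of $t$. Then $\alpha-\beta-\gamma=t\alpha'$ for some $\alpha'$, and $tv=t\rho(d\alpha')$. Since $\cT$ has no $t$-torsion, $v$ is zero in $H$. So $H$ is free, and the two formulas follow from \eqref{fibre} and \eqref{diff}.
\end{proof}

\section{The vanishing of $\cM(\VA,f)$ and quasihomogeneity}

In this section weights are rational numbers of any sign. A germ between spaces with weighted coordinates is \emph{graded} if each component contains only monomials whose degree is the weight of the corresponding target coordinate. We write $V_a$, $V_{>0}$, $V_{\le0}$, and so on, for the subspace with the coordinates of the indicated weights. A graded map sends $V_{>0}$, $V_0$, $V_{<0}$, $V_{\le 0}$ into the corresponding subspaces of its target. The \emph{total weight} of a space is the sum of its weights.

After clearing denominators, a grading is a circle action. We use the equivariant implicit function theorem and parametrized Morse lemma, and we choose homogeneous generators of invariant modules by averaging.

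A graded germ can be written as $(x,y')\mapsto(\Psi(x,y'),y')$, where $\phi=\Psi(\cdot,0)$ has no linear part. We call $\phi$ its \emph{core}. It defines the fibre over $0$.

\begin{lem}\label{lem-torus}
Let $f$ be $\cA$-finite. Suppose that some field in $L\cA_f^p$ has non-zero divergence at $0$, or that $\cA\cdot f=\VA\cdot f$. Then $f$ is $\cA$-equivalent to a graded germ whose target has non-zero total weight.
\end{lem}

\begin{proof}
Let $f$ be $k$-determined, and let $H$ be the stabilizer of $j^kf$ in the algebraic group of $k$-jets of elements of $\cA$. The Jacobian determinant at $0$ of the target component is a character $\chi$ of $H$. Under the first hypothesis $d\chi\ne0$. Under the second, $\lambda\circ f\in\VA\cdot f$ for every $\lambda\in GL_p(\bC)$, so $\chi$ is onto.

In both cases $\chi$ is non-trivial on the identity component of $H$, hence on a maximal torus, hence on a subgroup $\bC^*$. This subgroup is conjugate into the diagonal linear torus. After the conjugation the polynomial $j^kf$ is graded as required, and it is $\cA$-equivalent to $f$.
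\end{proof}

\begin{defn}
A graded germ $h:(Z,0)\to(\bC^r,0)$ without linear part is \emph{balanced} if either $r\ge2$, or $r=1$ and every variable in the quadratic part of $h$ has weight $\frac12\deg h$.
\end{defn}

Suppose that $r=1$ and that $h$ is the restriction to $v=0$ of a graded function $h(v,z)$. The parametrized Morse lemma writes this function as $P(z'')+h_1(v,z')$, with $P$ a non-degenerate quadratic form and $h_1(0,z')\in\fm^3$. Giving all the variables $z''$ the weight $\frac12\deg h$ keeps the function graded and makes $h$ balanced. The total weight of $Z$ does not change, because $P$ pairs the weights $w$ and $\deg h-w$. We call this operation \emph{balancing}.

\begin{lem}\label{lem-weights}
Let $h:(Z,0)\to(\bC^r,0)$ be balanced, and submersive at all points of $h^{-1}(0)\setminus\{0\}$. Let $u_{\min}$ and $u_{\max}$ be the least and the greatest degree of its components.

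(i) No weight $w$ of $Z$ satisfies both $w>0$ and $w\ge u_{\max}$, and none satisfies both $w<0$ and $w\le u_{\min}$.

(ii) If $\dim Z>r$, the weights of $Z$ are all positive, all negative or all zero.
\end{lem}

\begin{proof}
(i) Let $a$ and $b$ be the greatest and the least weight. By symmetry it suffices to refute $a>0$, $a\ge u_{\max}$.

Under this assumption, monomials of order at least two on $Z_a$ have degree greater than $u_{\max}$. So $h$ vanishes on $Z_a$ and is submersive on $Z_a\setminus\{0\}$. For a component of degree $u_{\min}$ this requires $u_{\min}=ia+w$ for some weight $w$ and some $i\ge1$. Hence $b\le u_{\min}-a\le0$, and $2b<u_{\min}$.

It follows that $h$ also vanishes on $Z_b$, and in the same way $u_{\max}=ib+w\le b+a$ for some $w$ and $i\ge1$. So all components have degree $a+b$. The two equations for $w$ now show that only derivatives in the directions $Z_b$ can be non-zero on $Z_a$, and conversely.

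We therefore have an $r\times\dim Z_b$ matrix on $Z_a$ which vanishes at $0$ and has rank $r$ elsewhere. The bound on the codimension of a determinantal variety gives $\dim Z_a\le\dim Z_b-r+1$. Likewise $\dim Z_b\le\dim Z_a-r+1$, so $r=1$. The entries of the first matrix have degree $a$, so they are linear. Thus $h$ has a quadratic term involving the distinct weights $a$ and $b$, and is not balanced.

(ii) At least one of $Z_{>0}$, $Z_0$, $Z_{<0}$ has greater dimension than the corresponding part of $\bC^r$. It then contains points of $h^{-1}(0)\setminus\{0\}$ arbitrarily near $0$.

If this happens for $Z_0$, submersivity shows that every degree is a weight of $Z$. By (i) all degrees are zero, and by (i) again so are all weights.

If it happens for $Z_{<0}$, submersivity gives a weight $w>u_{\max}$. By (i) we have $w\le0$, so $u_{\max}<0$, and then no weight is positive. If $Z_0\ne0$, then $h$ would vanish on $Z_0$ and $u_{\min}$ would be a weight, contrary to (i). So all weights are negative. The case of $Z_{>0}$ is symmetric.
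\end{proof}

\begin{prop}\label{prop-form}
Let $f$ be $\cA$-finite, unstable and graded, with $n\ge p$ and with target of non-zero total weight. After an $\cA$-equivalence and a change of weights preserving these properties, $f$ is the transverse pull-back of a graded stable germ $F_B$, with target $B=V'\oplus Q$, by a graded map
\[
\kappa:V=V'\oplus Z\to B,\qquad\kappa(v,z)=(v,h(v,z)).
\]
Here $Q=\bC^r\ne0$, the map $h$ has no linear part, and:

(a) the common core $\phi$ of $f$ and $F_B$ is balanced, and so is $h(0,\cdot)$;

(b) $L_B=\Lift(F_B)$ vanishes at $0$, and $B$ is graded isomorphic to the space $T^1(\phi)$ of first order deformations of the fibre;

(c) $d\kappa_y(V)+L_B(\kappa(y))=B$ for all small $y\ne0$;

(d) $h(0,\cdot)$ satisfies Lemma \ref{lem-weights}(i), and the source weights of $\phi$ are not all zero.
\end{prop}

\begin{proof}
First balance the core, which does not affect the target weights. Choose homogeneous elements $\varphi_1,\dots,\varphi_r\in\theta_f$ giving a minimal system of $\cO_p$-generators of the $\cA_e$-normal space. The unfolding $F=(f+\sum q_k\varphi_k,q)$ is stable, and it is graded for suitable weights of the $q_k$. By minimality the map \eqref{Phi} vanishes at $0$. So $Z=L(0)$ is a graded subspace of $V$. Let $V'$ be a graded complement, and put $B=V'\oplus Q$.

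Choose homogeneous liftable fields whose values at $0$ form a basis of $Z$, and homogeneous lifts of them. Their successive flows give a graded isomorphism $F\cong F_B\times\mathrm{id}_Z$, where $F_B$ is the restriction of $F$ over $B$. On the target this isomorphism is tangent to the identity. So $V$ becomes a graph $q=h(v,z)$ with $h$ graded and without linear part, and $f$ is the pull-back of $F_B$ by $\kappa$.

Now balance $h(0,\cdot)$. This changes neither $F_B$ nor the total weight of $V$. The source of the pull-back is an invariant submanifold, so it inherits a grading. This proves (a).

We have $L_B(0)=0$ by construction. Hence $\theta_B\to\cT_{F_B}$ is bijective modulo the maximal ideal, which gives (b). Statement (c) expresses the stability of $f$ off $0$.

At a point $(0,z)\ne0$ with $h(0,z)=0$, (b) and (c) show that $d\kappa$ is onto. So Lemma \ref{lem-weights} applies to $h(0,\cdot)$. If all the source weights of $\phi$ were zero, then $B$ would have only zero weights by (b). By Lemma \ref{lem-weights}(i) so would $Z$, contradicting the hypothesis on the total weight.
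\end{proof}

The next lemma uses the known case of Halperin's conjecture \cite{Lu,Ch}: \emph{a positively graded Artinian complete intersection with at most three generators has no non-zero derivation of negative degree}.

\begin{lem}\label{lem-tangent}
In Proposition \ref{prop-form}, suppose that $f$ is admissible and that $V_{\le0}\ne0$ and $V_{\ge0}\ne0$. Then, possibly after reversing the signs of all weights, $Q_{>0}\ne0$ and $L_B$ is tangent to $B_{\le0}$.
\end{lem}

\begin{proof}
Both conclusions hold if $B_{\le0}=0$. This will be the situation in the first two cases.

\emph{Case 1: $n>p$.} By Lemma \ref{lem-weights}(ii) and (d), we may assume that $\phi$ has positive weights and degrees. Write $F_B=(\Psi(x,y'),y')$. A small $b\in B_{\le0}$ has the form $(0,y')$, and $\Psi(\cdot,y')$ is a small perturbation of $\phi$ by terms of at least the same degrees. It defines a semiquasihomogeneous ICIS $X_b$ of the same type as $X_0$. So $\mu(X_b)=\mu(X_0)$ \cite{GH}. Recall also that $\mu=\tau$ for q.h. ICIS of positive dimension \cite{Gr2}.

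Take $b=\kappa(y)$ with $y\in V_{\le0}\setminus\{0\}$. Then $X_b$ is the fibre of a stable germ in the nice dimensions $(n,p)$. Hence it is q.h. and
\[
\dim B=\tau(X_0)=\mu(X_0)=\mu(X_b)=\tau(X_b)\le p.
\]
So $F_B$ is itself in the nice dimensions. It follows that $X_b$ is q.h. for every small $b\in B_{\le0}$, with $\tau(X_b)=\dim B$. By (F1), $L_B$ vanishes on $B_{\le0}$. But $F_B$ is q.h. for some positive weights, so $L_B$ contains a field with an isolated zero. Hence $B_{\le0}=0$.

\emph{Case 2: $n=p$ and $f$ has corank one.} The core is $x^m$, and by (d) we may assume that $x$ has weight $w>0$. The weights of $B$ are $2w,\dots,mw$.

\smallskip
There remains $n=p\le8$, for which we need a preliminary count. The finite map $\phi$ restricts to finite maps on the parts of positive, zero and negative weight. Comparing dimensions, we see that these are equidimensional. Denote their dimensions by $c_+,c_0,c_-$ and their multiplicities by $m_+,m_0,m_-$. Then $m_\epsilon\ge2^{c_\epsilon}$, since $\phi$ has no linear part.

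Let $\psi:U\to Y$ be either $f$ or $F_B$. We claim:
\begin{itemize}
\item[$(*)$] the generic fibre of $\psi$ over $Y_{\le0}$ consists of $m_0m_-$ points, each of multiplicity $m_+$.
\end{itemize}
In a component of degree $\delta>0$, every monomial has degree at least $\delta$ in the variables of positive weight. Substitute small functions of these variables for the remaining ones. The components of positive degree then form a semiquasihomogeneous map with initial part close to $\psi|U_{>0}$, so they have a zero of multiplicity $m_+$ at the origin.

Substituting constants shows that $\psi^{-1}(Y_{\le0})=U_{\le0}$, by conservation of multiplicity. Substituting the solution of the remaining equations shows that $\psi$ has multiplicity $m_+$ at each regular point of $\psi|U_{\le0}$. The same argument with reversed signs shows that $\psi|U_{\le0}$ has degree $m_0m_-$. This proves $(*)$.

As $f$ has finitely many strata, one of them contains a non-empty open subset of $V_{\le0}$. By $(*)$, (F1), (F2) and symmetry,
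\begin{equation}\label{count}
\dim V_{>0}\ge m_0m_-(m_+-1),\qquad\dim V_{<0}\ge m_0m_+(m_--1).
\end{equation}

\emph{Case 3: $c_+>0$ and $c_->0$.} Adding the inequalities \eqref{count} gives
\[
8\ge c_0+m_0(2m_+m_--m_+-m_-).
\]
This forces $c_0=0$ and $m_\pm\le3$, so $c_\pm=1$. For reasons of degree, the components of $\phi$ are unit multiples of $x_1^{m_+}$ and $x_2^{m_-}$, where $x_1$ has positive and $x_2$ negative weight. The monomial basis of $T^1(\phi)$ gives
\[
B_0=0,\qquad\dim B_{>0}=m_-(m_+-1),\qquad\dim B_{<0}=m_+(m_--1).
\]
By $(*)$, the generic fibre over $B_{<0}$ consists of $m_-$ points of type $A_{m_+-1}$. Its stratum has codimension $\dim B_{>0}$, so it coincides locally with $B_{<0}$. Hence $L_B$ is tangent to $B_{<0}$ generically, and so everywhere. The same holds for $B_{>0}$. As $Q\ne0$ and $B_0=0$, we can choose the signs so that $Q_{>0}\ne0$.

\emph{Case 4: one of $c_+,c_-$ is zero.} By (d) we may assume that $c_-=0<c_+$. By \eqref{count} we have $2^{c_+}\le m_+\le\dim V_{>0}+1\le8$, so $c_+\le3$.

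Let $A$ be the local algebra of $\phi$. It is non-negatively graded. It is free over its degree zero part $(A_0,\fm_0)$, because the components of positive degree form a regular sequence modulo $\fm_0$. The quotient $A_+=A/\fm_0A$ is a positively graded complete intersection with $c_+$ generators.

A derivation of $A$ of negative degree kills $A_0$. If it is non-zero, take the greatest $i$ such that its image lies in $\fm_0^iA$. It induces a non-zero derivation from $A_+$ to the free $A_+$-module $\fm_0^iA/\fm_0^{i+1}A$, still of negative degree (this reduction follows Markl \cite{Mk}). That is impossible by \cite{Lu,Ch}. So $\operatorname{Der}A$ is non-negatively graded.

The sheaf $\cT_{F_B}$ has two free resolutions over $\cO_B$, given by $L_B\to\theta_B$ and by $tF_B$. Computing $\operatorname{Tor}_1(\cT_{F_B},\bC)$ from both gives $L_B/\fm L_B\cong\operatorname{Der}A$ as graded spaces. Thus $L_B$ is generated by fields of non-negative degree. Such fields are tangent to $B_{\le0}$.

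It remains to prove $Q_{>0}\ne0$. Regard $F=F_B\times\mathrm{id}_Z$ as an unfolding of $f$ with parameters $q-h(v,z)$, which we rename $q$. By the two resolutions, the determinant $G$ of $tF_B$ over $\cO_B$ is a reduced equation of the discriminant. In homogeneous bases its degree is $\dim A$ times the degree of the Jacobian determinant of the positive part of $\phi$. Hence $\deg G>0$.

Let $E$ be the Euler field of the grading of $W$. Then $L=\cO_WE\oplus L_0$, where $L_0=\{\xi\in L:\xi G=0\}$ is free of rank $p+r-1$. Let $\Gamma$ be the locus where $\Phi|L_0$ is not onto, defined by its maximal minors. It contains $0$, so $\dim\Gamma\ge r$. Since $\Phi(E)$ vanishes on $V$ and $f$ is stable off $0$, we have $\Gamma\cap V=\{0\}$. Therefore $\Gamma\to Q$ is finite and surjective.

Suppose that $Q_{>0}=0$. Then the degrees in the finite $\cO_Q$-module $\cO_\Gamma$ are bounded above, so $G$ is nilpotent on $\Gamma$. Choose a point of $\Gamma$ over a parameter $q$ for which $f_q$ is stable. There $\Phi$ is onto. Moreover $F$ is there a trivial unfolding of a q.h. multigerm, so there is a liftable field $\xi$ with $\Phi(\xi)=0$ and $\xi G=G$. Subtracting multiples of $\xi$ from the elements of $L$, we see that $\Phi|L_0$ is onto at this point. This contradicts the definition of $\Gamma$.
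\end{proof}

\begin{thm}\label{thm-qh}
For an admissible germ $f$ with $n\ge p$ the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is quasihomogeneous;
\item[(ii)] $f$ is weakly quasihomogeneous;
\item[(iii)] $\cA\cdot f=\VA\cdot f$;
\item[(iv)] $\cM(\VA,f)=0$;
\item[(v)] $\cod(\cA_e,f)=\mu_\Delta(f)$;
\item[(vi)] the linear part of some field in $L\cA_f^p$ has non-zero trace.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). By \cite[Proposition 3.8 and Theorem 3.9]{DR}, (ii) implies (iii) and (iv). Theorem \ref{thm-dim} gives the equivalence of (iv) and (v). Condition (iv) implies (vi), since it provides a field of divergence $1$.

We deduce (i) from either (iii) or (vi). By (F2) we may assume that $f$ is unstable, and by Lemma \ref{lem-torus} that it has the form in Proposition \ref{prop-form}.

Suppose that $V_{\le0}\ne0$ and $V_{\ge0}\ne0$. Choose the signs as in Lemma \ref{lem-tangent}, and take a small $y\in V_{\le0}\setminus\{0\}$. Then $\kappa(y)\in B_{\le0}$ and $L_B(\kappa(y))\subset B_{\le0}$. By (c), $d\kappa_y$ maps onto $B/B_{\le0}$.

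Let $h_k$ be a component of $h$ of the greatest degree $u_{\max}$, which is positive. To reach the direction $\partial/\partial q_k$ modulo $B_{\le0}$, there must be a vector in $V'_{\le0}\oplus Z$ on which $dh_k(y)$ is non-zero. But the derivative of $h_k$ with respect to a variable of weight less than $u_{\max}$ has positive degree, so it vanishes on $V_{\le0}$. Hence $Z$ has a weight $w\ge u_{\max}>0$, contradicting (d).

So the weights of $V$ are non-zero and of one sign, say positive. In the form $f=(\Psi(x,y'),y')$, the weights of $y'$ and the degrees of $\phi$ are weights of $V$. The weights of $x$ are then positive too. For $n>p$ this follows from Lemma \ref{lem-weights}(ii), and for $n=p$ from the finiteness of $\phi$ on the part of non-positive weight. Thus $f$ is q.h.
\end{proof}

\section{Examples: a simple series and a stable map with infinitely many moduli}

\begin{ex}
For $n=p=2$ one has $\mu_\Delta(f)=\mu(\Sigma_f)+d(f)$, where $\Sigma_f$ is the critical curve and $d(f)$ is the number of double folds \cite{DM}. Consider the $\cA$-simple series
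\[
f=(x,\,xy^2+y^4+y^{2k+1}),\qquad k\ge2.
\]
These germs are not semiquasihomogeneous, and their moduli spaces were left undetermined in \cite[\S5.3]{DR}. Here $\mu(\Sigma_f)=1$ and $d(f)=\cod(\cA_e,f)=k$ \cite{Ri}. By Theorem \ref{thm-dim}, $\dim\cM(\VA,f)=1$ for every $k$.
\end{ex}

The last example shows that Theorem \ref{thm-fin} fails without a restriction on the dimensions. It also shows that such a restriction is needed in the assertion of \cite[Remark 3.10]{DR} that stable germs are q.h. and have no $\VA$-moduli.

\begin{ex}\label{ex-stable}
Put $\phi_a=x^5+y^5+ax^3y^2+x^3y^3$. For small $a$ the monomials $x^iy^j$, $0\le i,j\le3$, form a basis of the Milnor algebra of $\phi_a$. In this algebra $\fm^7=0$ and $5\phi_a=-x^3y^3$. Hence $\mu(\phi_a)=16$ and $\tau(\phi_a)=15$, so $\phi_a$ is not q.h.

The germ
\[
F:(\bC^{16},0)\to(\bC^{15},0),\qquad
F(x,y,\lambda)=\Big(\phi_0+\sum\lambda_{ij}x^iy^j,\ \lambda\Big),
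\]
where $0\le i,j\le3$ and $(i,j)\ne(0,0),(3,3)$, is stable. Let $C$ be the $\lambda_{32}$-axis of the target. The fibres over $C$ are the curves $\phi_a=0$, with Tjurina number $15$. By (F1), every liftable field vanishes on $C$. Its lift vanishes at the isolated singular points of these fibres.

Suppose that a liftable field has non-zero divergence at a point of $C$. By Lemma \ref{lem-torus}, the germ of $F$ over that point can be graded with a target of non-zero total weight. Its core has order five, so it is balanced, and it is not q.h. By Lemma \ref{lem-weights}(ii) all its weights are zero. The target is graded isomorphic to the Tjurina algebra of the core, so its weights are zero too. This is a contradiction.

So the divergences of all liftable fields vanish on $C$, and restriction to $C$ gives a surjection
\[
\cM(\cA_{\Omega_{15}},F)\longrightarrow\bC\{\lambda_{32}\}.
\]
The stable germ $F$ therefore has an infinite dimensional moduli space.
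\end{ex}

\begin{thebibliography}{FNP}

\bibitem[BH]{BH} T. Bloom and M. Herrera, De Rham cohomology of an analytic space, Invent. Math. 7 (1969), 275--296.

\bibitem[BO]{BO} I. Breva Ribes and R. Oset Sinha, A characterization of quasi-homogeneity in terms of liftable vector fields, arXiv:2504.06062.

\bibitem[Ch]{Ch} H. Chen, Nonexistence of negative weight derivations on graded Artin algebras: a conjecture of Halperin, J. Algebra 216 (1999), 1--12.

\bibitem[DM]{DM} J. Damon and D. Mond, $\cA$-codimension and the vanishing topology of discriminants, Invent. Math. 106 (1991), 217--242.

\bibitem[DR]{DR} W. Domitrz and J. H. Rieger, Volume preserving subgroups of $\cA$ and $\cK$ and singularities in unimodular geometry, arXiv:0804.2596; Math. Ann. 345 (2009). Numbers refer to the arXiv version.

\bibitem[ES]{ES} P. Etingof and T. Schedler, Coinvariants of Lie algebras of vector fields on algebraic varieties, arXiv:1211.1883.

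\bibitem[FNP]{FNP} J. Fern\'andez de Bobadilla, J. J. Nu\~no-Ballesteros and G. Pe\~nafort-Sanchis, A Jacobian module for disentanglements and applications to Mond's conjecture, arXiv:1604.02422.

\bibitem[G1]{Gr1} G.-M. Greuel, Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten, Math. Ann. 214 (1975), 235--266.

\bibitem[G2]{Gr2} G.-M. Greuel, Dualit\"at in der lokalen Kohomologie isolierter Singularit\"aten, Math. Ann. 250 (1980), 157--173.

\bibitem[GH]{GH} G.-M. Greuel and H. A. Hamm, Invarianten quasihomogener vollst\"andiger Durchschnitte, Invent. Math. 49 (1978), 67--86.

\bibitem[IJ]{IJ} G. Ishikawa and S. Janeczko, Symplectic bifurcations of plane curves and isotropic liftings, Q. J. Math. 54 (2003), 73--102.

\bibitem[Ka]{Ka} M. Kashiwara, On the maximally overdetermined system of linear differential equations I, Publ. RIMS 10 (1975), 563--579.

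\bibitem[Lo]{Lo} E. Looijenga, \emph{Isolated singular points on complete intersections}, Cambridge Univ. Press, 1984.

\bibitem[Lu]{Lu} G. Lupton, Note on a conjecture of Stephen Halperin's, Lecture Notes in Math. 1440, Springer, 1990, 148--163.

\bibitem[Mk]{Mk} M. Markl, Towards one conjecture on collapsing of the Serre spectral sequence, Rend. Circ. Mat. Palermo (2) Suppl. 22 (1990), 151--159.

\bibitem[Ma]{Ma} J. N. Mather, Stability of $C^\infty$ mappings VI: the nice dimensions, Lecture Notes in Math. 192, Springer, 1971, 207--253.

\bibitem[M1]{Mo1} D. Mond, Vanishing cycles for analytic maps, Lecture Notes in Math. 1462, Springer, 1991, 221--234.

\bibitem[M2]{Mo2} D. Mond, Differential forms on free and almost free divisors, Proc. London Math. Soc. 81 (2000), 587--617.

\bibitem[MN]{MN} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of mappings}, Springer, 2020.

\bibitem[Ri]{Ri} J. H. Rieger, Families of maps from the plane to the plane, J. London Math. Soc. 36 (1987), 351--369.

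\bibitem[Rim]{Rim} R. Rim\'anyi, Mond's conjecture for corank-one maps from $\bC^3$ to $\bC^4$, arXiv:2610.03331.

\bibitem[Sa]{Sa} K. Saito, Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen, Invent. Math. 14 (1971), 123--142.

\bibitem[SW]{SW} G. Scheja and H. Wiebe, \"Uber Derivationen in isolierten Singularit\"aten auf vollst\"andigen Durchschnitten, Math. Ann. 225 (1977), 161--171.

\bibitem[vS]{vS} D. van Straten, On the Betti numbers of the Milnor fibre of a certain class of hypersurface singularities, Lecture Notes in Math. 1273, Springer, 1987, 203--220.

\bibitem[Va]{Va} A. N. Varchenko, Local classification of volume forms in the presence of a hypersurface, Funct. Anal. Appl. 19 (1985), 269--276.

\bibitem[Vo]{Vo} H. Vosegaard, A characterization of quasi-homogeneous complete intersections, J. Algebraic Geom. 11 (2002), 581--597.

\end{thebibliography}

\end{document}
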